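\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{parskip,a4wide,amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*),leftmargin=2.5em}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\m}{\mathfrak m}
\newcommand{\h}{\mathsf h}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\TCD}{\mathrm{TCD}}
\newcommand{\eps}{\varepsilon}

\title{Regularisation by the Lorentzian heat flow under timelike Ricci curvature lower bounds}
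\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove gradient estimates for the Lorentzian heat flow, i.e.\ the gradient flow of the Cheeger energy of causal functions, on nonsmooth spacetimes of finite volume and finite timelike diameter which satisfy the timelike curvature-dimension condition $\TCD_p(K,\infty)$. Neither non-branching nor infinitesimal Minkowskianity is assumed. Our main result is that the flow turns every causal function into a steep one at once, with a steepness constant that is independent of the initial datum and has the optimal order in time. We also obtain the sharp Bakry--\'Emery type estimate for the evolution of the steepness constant, and show that on smooth globally hyperbolic spacetimes it is equivalent to the timelike Ricci bound. In particular, the strong energy condition holds if and only if the heat flow preserves steepness.
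\end{abstract}

\tableofcontents

\section{Introduction}

In positive signature, a lower Ricci curvature bound can be read off from the entropy or from the heat flow. By von Renesse--Sturm \cite{vRS}, both the $K$-convexity of the entropy and the estimate $\mathrm{Lip}(\h_tf)\leq e^{-Kt}\mathrm{Lip}(f)$ are equivalent to $\Ric\geq K$. We refer to Kuwada \cite{Kuwada} for the duality between gradient estimates and transport, and to Ohta--Sturm \cite{OhtaSturm} for the nonlinear flow on Finsler manifolds. Much of the analysis on nonsmooth spaces rests on a further property, established for $\mathrm{RCD}$ spaces by Ambrosio--Gigli--Savar\'e \cite{AGS}: the heat flow makes bounded functions Lipschitz.

In Lorentzian signature, the entropic half of this picture is well developed. McCann \cite{McCann} and Mondino--Suhr \cite{MS} characterised timelike Ricci bounds by entropic convexity, Ohanyan--S\'alamo Candal \cite{OSC} extended the characterisation to Orlicz-type costs, and Cavalletti--Mondino \cite{CM} made it the definition of the timelike curvature-dimension condition on Lorentzian length spaces \cite{KS}. A coarse counterpart is studied by Braun--Li \cite{BL}. The parabolic half is much more recent. Beran et al.\ \cite{Octet} introduced a calculus for causal functions and an elliptic, nonlinear d'Alembertian, for which comparison theorems are known for distance functions and Kantorovich potentials \cite{Octet,BraunExact}. Braun--Gigli--McCann--Vincini \cite{BGMV} then constructed the associated heat flow and used it to identify two notions of Sobolev function. We are not aware of a gradient estimate for this flow, even on smooth spacetimes. The aim of this article is to prove the Lorentzian versions of both the gradient estimate and the regularisation property, under the same synthetic curvature condition. Let us describe the results.

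Fix a transport exponent $p\in(0,1)$ and its conjugate $q=p/(p-1)<0$ (the two letters are interchanged in \cite{Octet,BGMV}). Let $\ell$ be the time separation of a spacetime $X$ with reference measure $\m$. The role of Lipschitz functions is played by steep functions.

\begin{Definition}[Causal and steep functions]
An $\m$-measurable function $f:X\to\R$ is \emph{causal} if $f(x)\leq f(y)$ whenever $x\leq y$. It is \emph{$\sigma$-steep} if $f(y)-f(x)\geq\sigma\,\ell(x,y)$ whenever $x\leq y$, and \emph{steep} if this holds for some $\sigma>0$.
\end{Definition}

The heat flow $\h_t$ is the $L^2(\m)$-gradient flow of the convex energy $\Ch(f)=|q|^{-1}\int|df|^q\,d\m$ on causal functions, and $J_\tau$ denotes its resolvent. Formally,
\begin{equation*}
\partial_tf=\Box_qf:=-\mathrm{div}_\m\big(|df|^{q-2}\nabla f\big).
\end{equation*}
We work on \emph{bounded spacetimes} (Definition \ref{def: spacetime}), which have finite volume and timelike diameter at most $D<\infty$. Examples are the precompact, open, causally convex subsets of any regular globally hyperbolic Lorentzian length space with a Radon measure of full support. The curvature condition $\TCD_p(K,\infty)$ (Definition \ref{def: TCD}) is a weak one, implied by $\TCD^e_p(K,N)$ of \cite{CM} for any $N$.

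\begin{Theorem}[Instantaneous steepening]\label{thm: regularisation}
Let $X$ be a bounded spacetime satisfying $\TCD_p(K,\infty)$, $K\in\R$, and set
\begin{equation*}
\kappa:=\frac{e^{-2-4K^-D^2}}{2D^2}.
\end{equation*}
Then for every causal $f\in L^2(\m)$ and all $t,\tau>0$, the function $\h_tf$ is $\big((2-q)\kappa t\big)^{1/(2-q)}$-steep and $J_\tau f$ is $(\kappa\tau)^{1/(2-q)}$-steep.
\end{Theorem}

Unlike the $L^\infty$-to-Lipschitz estimate in positive signature, this bound does not involve $f$. Even the constant function $0$ becomes a steep function, which is canonically attached to $X$. For $K=0$ the order $(t/D^2)^{1/(2-q)}$ is optimal (Remark \ref{rem: optimality}), although the numerical constant is not claimed to be. Our second estimate is sharp and does not involve the diameter.

\begin{Theorem}[Sharp gradient estimate]\label{thm: gradient}
Let $X$ be a bounded spacetime satisfying $\TCD_p(K,\infty)$. If $f\in L^2(\m)$ is $\sigma$-steep, $\sigma\geq0$, then $\h_tf$ is $\sigma_t$-steep, where
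\begin{equation*}
\sigma_t^{2-q}=\sigma^{2-q}+(2-q)Kt,
\end{equation*}
as long as the right hand side is positive.
\end{Theorem}

On smooth spacetimes, which need not be bounded, this estimate characterises the curvature bound. This is the Lorentzian form of the gradient characterisation of von Renesse--Sturm.

\begin{Theorem}[Equivalence of timelike Ricci bounds and the gradient estimate]\label{thm: smooth}
Let $(M,g)$ be a smooth globally hyperbolic spacetime, $V\in C^2(M)$ and $K\in\R$. The following are equivalent:
\begin{enumerate}
\item $(\Ric+\Hess\,V)(v,v)\geq K\,g(v,v)$ for every timelike $v\in TM$.
\item On every nonempty, precompact, open, causally convex $X\subseteq M$, with measure $e^{-V}\mathrm{vol}_g$, the heat flow $\h_t$ maps $1$-steep $L^2$ functions to $(1+(2-q)Kt)^{1/(2-q)}$-steep functions, as long as $1+(2-q)Kt>0$.
\end{enumerate}
\end{Theorem}

We record two consequences. The first supplies a dense class of functions with two-sided bounds on the d'Alembertian, in the spirit of the test functions of $\mathrm{RCD}$ theory. The second is a dimension-free companion to the timelike Bonnet--Myers theorem.

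\begin{Corollary}[Test functions and a canonical time function]\label{cor: applications}
Let $X$ be a bounded spacetime satisfying $\TCD_p(K,\infty)$.
\begin{enumerate}
\item Every causal $f\in L^2(\m)$ is the limit, in $L^2$ and in energy, of steep functions with locally bounded d'Alembertian.
\item If $K>0$, then $T:=J_{1/K}0$ is $1$-steep, has mean zero, and satisfies $\int T^2\,d\m\leq1/K$. No $1$-steep function can achieve a smaller bound in general.
\end{enumerate}
\end{Corollary}

The usual proofs of such estimates linearise the flow and apply Bochner's inequality, or use the duality between a linear semigroup and its adjoint. These tools are not available here. We use instead the two-point method of Ishii--Lions \cite{IL} and Andrews--Clutterbuck \cite{AC}, in which one studies the maximum of $\omega(\ell(x,y))+f(x)-f(y)$ for a convex function $\omega$. Two steps are needed to run it on a nonsmooth spacetime.

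In Subsection \ref{sub: two point}, we replace the maximum point by a transport plan which maximises an entropically penalised functional. Entropic convexity then compares $\Box_qf$ at the two ends of the plan. The idea of bounding a Laplacian by a derivative of the entropy goes back to Gigli \cite{Gigli} and is used in \cite{Octet}. The propagation of Laplacian bounds by the Hopf--Lax formula is known in positive signature, see Zhang--Zhu \cite{ZZ} and Mondino--Semola \cite{MSe}. Our first step corresponds to a parallel coupling of the two points, which preserves steepness but cannot create it when $K\leq0$.

To create steepness one needs the second variation in which the two points move towards each other. It corresponds to a convex cost, about which the curvature condition says nothing directly. In Subsection \ref{sub: comparison}, we recover a part of this term by randomising the strength of the cost and applying an inequality of Cram\'er--Rao type in that parameter. The resulting comparison principle (Theorem \ref{thm: comparison}) yields Theorems \ref{thm: regularisation} and \ref{thm: gradient} together. Section \ref{sec: prelim} contains the preparatory material, and Section \ref{sec: smooth} treats smooth spacetimes.

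\subsection{Notation \& conventions}

We set $u(r):=r^p/p$ and $K^-:=\max\{-K,0\}$, and we use $(1-p)(1-q)=1$ without comment. The conventions $0^q=\infty$, $\infty^q=0$ and $0\cdot\infty=0$ are in force. A \emph{plan} is a Borel probability measure on $X^2$. It is \emph{causal} (resp.\ \emph{chronological}) if it is concentrated on $\{\ell\geq0\}$ (resp.\ $\{\ell>0\}$). The entropy is $\Ent(\rho\m):=\int\rho\log\rho\,d\m$, and $+\infty$ for measures which are not absolutely continuous. Multiplying $\m$ by a constant does not change the heat flow, so we normalise $\m(X)=1$, whence $\Ent\geq0$ on probability measures. Smooth metrics have signature $(+,-,\dots,-)$.

\section{Heat flow and optimal transport in nonsmooth spacetimes}\label{sec: prelim}

\subsection{Causal functions and the heat flow}

\begin{Definition}[Bounded spacetime]\label{def: spacetime}
Let $X$ be a Polish space with a Borel probability measure $\m$ of full support. Let $\ell:X^2\to\{-\infty\}\cup[0,D]$ vanish on the diagonal and satisfy $\ell(x,z)+\ell(z,y)\leq\ell(x,y)$. Write $x\leq y$ if $\ell(x,y)\geq0$ and $x\ll y$ if $\ell(x,y)>0$. We call $X$ a \emph{bounded spacetime} if:
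\begin{enumerate}[label=(S\arabic*)]
\item $\leq$ is closed and antisymmetric, $\max\{\ell,0\}$ is continuous, and causal diamonds are compact;
\item every $x$ lies in the closures of $I^+(x)=\{y:x\ll y\}$ and of $I^-(x)=\{y:y\ll x\}$;
\item if $x\leq z\leq z'\leq y$ and $\ell(x,z)+\ell(z',y)=\ell(x,y)>0$, then $z=z'$.
\end{enumerate}
\end{Definition}

These are the usual global hyperbolicity and regularity assumptions. By (S1) and (S2), the set of points lying causally between two compact sets is compact. Monotone sequences in a diamond converge, so a causal (i.e.\ monotone) curve $\gamma:[0,1]\to X$ has one-sided limits and at most countably many discontinuities. By (S2), a monotone function $X\to[-\infty,\infty]$ which is finite a.e.\ is finite everywhere and locally bounded. Taking upper limits, we see that the causal functions form a closed convex cone $\mathcal C\subseteq L^2(\m)$.

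Let $\omega$ be continuous on $[0,D]$ with $\omega(0)=0$. A causal function $f$ \emph{has modulus} $\omega$ if $f(y)-f(x)\geq\omega(\ell(x,y))$ for all $x\leq y$. Approximating $x$ from its future and $y$ from its past, we see that it suffices to check this outside an $\m$-null set. Hence the property is independent of the causal representative and is preserved by $L^2$-limits.

We recall the calculus of \cite{Octet}. The \emph{causal speed} $|\dot\gamma_t|=\lim_{h\downarrow0}\ell(\gamma_t,\gamma_{t+h})/h$ of a causal curve exists for a.e.\ $t$ and satisfies $\int_{t_0}^{t_1}|\dot\gamma_t|\,dt\leq\ell(\gamma_{t_0},\gamma_{t_1})$. A \emph{test plan} is a probability measure $\Pi$ on left-continuous causal curves such that the law of $\gamma_t$ is at most $C\m$ for some $C$ and all $t$. A Borel function $G:X\to[0,\infty]$ is a \emph{weak subslope} of a causal function $f$ if, for every test plan,
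\begin{equation}\label{eq: subslope}
(f\circ\gamma)'(t)\geq G(\gamma_t)\,|\dot\gamma_t|\qquad\text{for $\Pi\otimes dt$-a.e.\ }(\gamma,t).
\end{equation}
Countable suprema of weak subslopes are weak subslopes, so there is an a.e.\ maximal one, denoted by $|df|$. It depends only on the a.e.\ class of $f$. All these notions are invariant under \emph{time reversal}, which replaces $\ell(x,y)$ by $\ell(y,x)$ and $f$ by $-f$. Set
\begin{equation*}
\Ch(f):=\frac1{|q|}\int|df|^q\,d\m\quad\text{for }f\in\mathcal C,\qquad\Ch:=+\infty\quad\text{on }L^2(\m)\setminus\mathcal C.
\end{equation*}
The following facts are known from \cite{Octet,BGMV}. We include the short proof.

\begin{Lemma}[Calculus rules]\label{lem: calculus}
Let $f,\varphi$ be causal.
\begin{enumerate}
\item If $\beta\in C^1(\R)$ and $0\leq\beta'\leq1$, then $f-\beta(f-\varphi)$ is causal and has the weak subslope $(1-\beta'(f-\varphi))|df|+\beta'(f-\varphi)|d\varphi|$.
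\item $|d(cf)|=c|df|$ for $c>0$. If $f$ is $\sigma$-steep, then $|df|\geq\sigma$.
\item $\Ch$ is convex and lower semicontinuous, and its domain is dense in $\mathcal C$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The function $(a,b)\mapsto a-\beta(a-b)$ is nondecreasing in each variable. So (i) is the chain rule in \eqref{eq: subslope}, and (ii) is immediate. Convexity follows from (i) with $\beta$ linear.

Let $f_n\to f$ in $L^2$ and $\Ch(f_n)\to c<\infty$. By Koml\'os' theorem \cite{Komlos}, along a subsequence the Ces\`aro means of $|df_n|^q$ converge a.e.\ to some $H$, and $\int H\,d\m\leq|q|c$. The Ces\`aro means $\tilde f_n$ of $f_n$ satisfy $\liminf|d\tilde f_n|\geq H^{1/q}$, and a subsequence of them converges a.e.\ to $f$. By Fatou's lemma along $\Pi$-a.e.\ curve, $H^{1/q}$ is a weak subslope of $f$. Thus $\Ch(f)\leq c$.

Finally, $T_0(x):=\sup_{z\ll x}\ell(z,x)$ is bounded and $1$-steep, so $f+T_0/n$ has finite energy for every $f\in\mathcal C$.
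\end{proof}

We write $k\in\Box_qf$ if $-k$ belongs to the subdifferential of $\Ch$ at $f$. The \emph{resolvent} $f=J_\tau f_0$ is the minimiser of $\Ch(f)+\|f-f_0\|_2^2/2\tau$, and is characterised by $(f-f_0)/\tau\in\Box_qf$. By the theory of maximal monotone operators \cite{Brezis}, for $f\in\mathcal C$ the limit
\begin{equation}\label{eq: exponential}
\h_tf:=\lim_{n\to\infty}(J_{t/n})^nf
\end{equation}
exists in $L^2$. The curve $t\mapsto\h_tf$ is continuous on $[0,\infty)$, starts at $f$, is locally Lipschitz on $(0,\infty)$, and satisfies $\partial_t\h_tf\in\Box_q\h_tf$ for a.e.\ $t$. This is the \emph{heat flow}.

\subsection{Geodesics of probability measures}

A causal coupling of $(\mu_0,\mu_1)$ is \emph{optimal} if it maximises $\int u(\ell)\,d\pi$ among causal couplings. The pair is \emph{chronological} if it has a causal coupling and all its optimal couplings are chronological. A \emph{midpoint plan} is a probability measure $\Sigma$ on triples $(x,z,y)$ with $\ell(x,z)=\ell(z,y)=\ell(x,y)/2$ whose $(x,y)$-marginal is optimal. The $z$-marginal of $\Sigma$ is called a \emph{midpoint}. The midpoints of a given pair form a convex, narrowly compact set. We put
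\begin{equation*}
\mathcal K(\mu_0,\mu_1):=\inf\Big\{K\int\ell^2\,d\pi:\ \pi\text{ optimal for }(\mu_0,\mu_1)\Big\}.
\end{equation*}

\begin{Definition}[Timelike curvature-dimension condition]\label{def: TCD}
$X$ satisfies $\TCD_p(K,\infty)$ if every chronological pair $(\mu_0,\mu_1)$ with bounded densities has a midpoint $\mu$ with
\begin{equation}\label{eq: TCD}
\Ent(\mu)\leq\tfrac12\Ent(\mu_0)+\tfrac12\Ent(\mu_1)-\tfrac18\mathcal K(\mu_0,\mu_1).
\end{equation}
\end{Definition}

Chronological pairs are timelike $p$-dualisable in the sense of \cite{CM}, so this is implied by $\TCD^e_p(K,N)$. It passes to open causally convex subsets. \emph{It is assumed from now until the end of Section \ref{sec: estimates}.}

We will use two elementary operations on a midpoint plan $\Sigma$ of a chronological pair, with midpoint $\mu$.

\emph{Halving.} For $x\leq z\leq y$ we have $u(\ell(x,z))+u(\ell(z,y))\leq2^{1-p}u(\ell(x,y))$, with equality only if $\ell(x,z)=\ell(z,y)=\ell(x,y)/2$. By gluing, both halves of $\Sigma$ are optimal, and replacing one half by any other optimal coupling again gives a midpoint plan. Hence $(\mu_0,\mu)$ and $(\mu,\mu_1)$ are chronological. For each of them, $\mathcal K$ is at least $\mathcal K(\mu_0,\mu_1)/4$, and any bound for $\ell$ on optimal couplings is halved.

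\emph{Restriction.} If $a:=\mu(A)>0$, restrict $\Sigma$ to $\{z\in A\}$ and normalise. Any optimal coupling of the end marginals $(\mu_0^A,\mu_1^A)$ can be substituted back into the original coupling. Hence this pair is chronological, and $\mu+\eta(a\nu-\mu|_A)$ is a midpoint of $(\mu_0,\mu_1)$ for each midpoint $\nu$ of $(\mu_0^A,\mu_1^A)$ and $\eta\in[0,1]$.

The next result adapts the good geodesics of Rajala \cite{Rajala}, Ambrosio--Gigli--Mondino--Rajala \cite{AGMR} and Braun \cite{BraunGood} to our hypotheses. The argument is theirs.

\begin{Lemma}[Good geodesics]\label{lem: good}
Let $(\mu_0,\mu_1)$ be chronological with bounded densities. There is a test plan $\Pi$, concentrated on continuous curves with $\ell(\gamma_t,\gamma_{t'})=(t'-t)\ell(\gamma_0,\gamma_1)>0$ for $t<t'$, such that the law of $(\gamma_0,\gamma_1)$ is an optimal coupling of $(\mu_0,\mu_1)$ and the laws $\mu_t$ of $\gamma_t$ satisfy
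\begin{equation}\label{eq: convexity}
\Ent(\mu_t)\leq(1-t)\Ent(\mu_0)+t\,\Ent(\mu_1)-\tfrac12t(1-t)\,\mathcal K(\mu_0,\mu_1).
\end{equation}
\end{Lemma}
\begin{proof}
Suppose that the densities are at most $C$ and that $\ell\leq D_0$ on optimal couplings. Set $C_1:=Ce^{K^-D_0^2/8}$.

\emph{Step 1: there is a midpoint $\mu\leq C_1\m$.} Fix $C'>C_1$ and minimise the lower semicontinuous excess $(\mu-C'\m)_+(X)$ over midpoints. By compactness, it suffices to show that the minimum is zero. Suppose it is not. Write $\rho$ for the density of the absolutely continuous part of $\mu$, and let $\alpha$ be the supremum of $\m(\{\rho>C'\})$ over minimisers. We can choose a minimiser $\mu$ and $\delta>0$ such that the union $A$ of $\{\rho>C'+\delta\}$ and a null set carrying the singular part has mass $a:=\mu(A)>C_1\alpha$. By \eqref{eq: TCD}, the pair $(\mu_0^A,\mu_1^A)$ has a midpoint $\nu=\rho_\nu\m$ with $\Ent(\nu)\leq\log(C_1/a)$. By Jensen's inequality, $\m(\{\rho_\nu>0\})\geq a/C_1>\alpha$.

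For small $\eta>0$, subtracting $\eta\mu|_A$ lowers the excess by $\eta a$, and adding $\eta a\nu$ then raises it by at most $\eta a$. By minimality it raises it by exactly $\eta a$. So the new midpoint is a minimiser whose density exceeds $C'$ on $\{\rho_\nu>0\}$. This contradicts the definition of $\alpha$.

\emph{Step 2: the midpoint $\mu=\rho\m$ of least entropy satisfies $\rho\leq C_1$.} Otherwise let $A:=\{\rho>C_1\}$ and $a:=\mu(A)>0$. By Step 1, $(\mu_0^A,\mu_1^A)$ has a midpoint with density $\rho_\nu\leq C_1/a$. The derivative of the entropy in the direction $a\nu-\mu|_A$ is $\int\log(\rho/C_1)(a\rho_\nu-\rho1_A)\,d\m<0$, a contradiction.

\emph{Step 3: iteration.} Take midpoints of least entropy repeatedly. By halving, we obtain measures $\mu_t\leq Ce^{K^-D^2/6}\m$ satisfying \eqref{eq: convexity} for dyadic $t$. Glue optimal couplings between consecutive measures of the $n$-th generation. Equality then holds in the reverse triangle inequality and in the concavity of $u$, so the resulting chains have the claimed time separations and their endpoints are optimally coupled. These conditions are closed. A narrow subsequential limit therefore gives a random curve, defined at all dyadic times, with the same properties. Its endpoints are chronologically related, so its one-sided limits agree by (S3), and it extends continuously to $[0,1]$. The density bound and \eqref{eq: convexity} extend to all $t$ by lower semicontinuity.
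\end{proof}

For such a plan $\Pi$ and bounded Borel $G$, approximation in $L^1(\m)$ by bounded continuous functions gives
\begin{equation}\label{eq: average}
\frac1t\int_0^tG(\gamma_{t'})\,dt'\longrightarrow G(\gamma_0)\quad\text{in }L^1(\Pi)\text{ as }t\downarrow0.
\end{equation}

\begin{Lemma}[Finiteness of slopes]\label{lem: finite}
Every causal function $f$ satisfies $|df|<\infty$ a.e.
\end{Lemma}
\begin{proof}
Otherwise, by (S2), there are sets $A\subseteq\{|df|=\infty\}$ and $A'$ of positive measure with $A\times A'\subseteq\{\ell>0\}$. Apply Lemma \ref{lem: good} to the normalised restrictions of $\m$ to $A$ and $A'$. Since $(f\circ\gamma)'$ is finite a.e., \eqref{eq: subslope} gives $\gamma_t\notin A$ for a.e.\ $(\gamma,t)$. This contradicts \eqref{eq: average} for $G=1_A$.
\end{proof}

\section{Ricci curvature bounds and gradient estimates}\label{sec: estimates}

\subsection{A two-point maximum principle}\label{sub: two point}

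In order to keep all densities bounded, we use an entropy of Fermi--Dirac type. For $n\geq2$ and $0\leq\rho\leq n$, set
\begin{equation*}
U_n(\rho\m):=\int\vartheta_n(\rho)\,d\m,\qquad\vartheta_n(z):=z\log z+(n-z)\log(1-z/n)+z.
\end{equation*}
The function $\vartheta_n$ is convex, with
\begin{equation}\label{eq: FD}
z\log z\leq\vartheta_n(z)\leq z\log z+z^2/n,\qquad\vartheta_n'(z)=1+\log\frac z{1-z/n}.
\end{equation}
Given $f\in\mathcal C$ and $\Lambda,\eps>0$, consider causal plans $\pi$ whose marginals $\mu_i=\rho_i\m$ satisfy $\rho_i\leq n$, and the functional
\begin{equation*}
F_n(\pi):=\int\big[\Lambda u(\ell(x,y))+f(x)-f(y)\big]\,d\pi-\eps\,U_n(\mu_0)-\tfrac1n\,U_n(\mu_1).
\end{equation*}
These plans form a narrowly compact set on which $F_n$ is upper semicontinuous, so maximisers exist. For $\sigma,\sigma'\in(0,\infty)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq: Bregman}
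(\sigma^{q-1}-\sigma'^{\,q-1})(\sigma'-\sigma)\geq c_q\big(\sigma^{q/2}-\sigma'^{\,q/2}\big)^2,\qquad c_q:=\frac{4(1-q)}{q^2}.
\end{equation}

\begin{Proposition}[Two-point maximum principle]\label{prop: two point}
Let $k\in\Box_qf$, and let $\pi$ maximise $F_n$. Then $\pi$ is chronological, and
\begin{equation}\label{eq: two point}
\int\big[k(y)-k(x)\big]\,d\pi\geq K\Lambda^{q-1}\int\ell^2\,d\pi+\frac{c_q}\eps\int\Big(1-\frac{\rho_0(x)}n\Big)\Big(\Lambda^{q/2}\ell^{p/2}-|df|^{q/2}(x)\Big)^2d\pi.
\end{equation}
\end{Proposition}
\begin{proof}
Write $c:=\Lambda u\circ\ell$ on $\{\ell\geq0\}$.

\emph{Step 1: potentials.} Vary $\pi$ towards the diagonal plan $(\mathrm{id},\mathrm{id})_\#\m$. By monotone convergence, $\int\vartheta_n'(\rho_i)(1-\rho_i)\,d\m>-\infty$ for $i=0,1$. Hence $0<\rho_i<n$ a.e., and $\theta_i:=\log(\rho_i/(1-\rho_i/n))\in L^1(\m)$. Choose Borel versions of
\begin{equation*}
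\varphi_0:=f-\eps\theta_0,\qquad\varphi_1:=f+\theta_1/n+\mathrm{const},
\end{equation*}
with the constant such that $\Xi(x,y):=c(x,y)+\varphi_0(x)-\varphi_1(y)$ has $\pi$-integral zero. We may also vary $\pi$ towards any causal plan $\pi'$ whose marginals have bounded densities and are concentrated on sets $\{\rho_i\leq n-\delta\}$, $\delta>0$. This gives $\int\Xi\,d\pi'\leq0$. By restriction and normalisation, it follows that $\{\ell\geq0,\ \Xi>0\}$ is null for every coupling of $\m$ with itself. A Borel set with this property is contained in $(N\times X)\cup(X\times N)$ for some $\m$-null set $N$, by Kellerer's theorem (\cite{Kellerer}, see also \cite[Prop.\ 2.1]{BGMS}). Since $\int\Xi\,d\pi=0$, every optimal coupling of $(\mu_0,\mu_1)$, among them $\pi$, is concentrated on
\begin{equation*}
\Gamma:=\{(x,y)\in(X\setminus N)^2:\ x\leq y,\ \Xi(x,y)=0\}.
\end{equation*}
Define
\begin{equation*}
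\varphi(x):=\inf\{\varphi_1(y)-c(x,y):\ y\geq x,\ y\notin N\}.
\end{equation*}
This function is monotone, and the infimum is attained at $y$ with value $\varphi_0(x)$ whenever $(x,y)\in\Gamma$. As $\rho_0>0$, we have $\varphi=\varphi_0$ a.e. Thus $\varphi$ is causal, and
\begin{equation}\label{eq: beta}
\rho_0=\beta(f-\varphi),\qquad\beta(z):=\frac{e^{z/\eps}}{1+e^{z/\eps}/n},\qquad\beta'=\frac\beta\eps\Big(1-\frac\beta n\Big).
\end{equation}
Both $\beta$ and $\log\beta$ are increasing and Lipschitz.

\emph{Step 2: the slope of $\varphi$.} This is a version of the metric Brenier--McCann theorem of \cite{Octet}. Let $\pi'$ be an optimal coupling of $(\mu_0,\mu_1)$, carried by a $\sigma$-compact set $\Gamma'\subseteq\Gamma$. For rational $R>0$, let $A_R$ be the first projection of $\Gamma'\cap\{\ell\leq R\}$. If $x\in A_R$ and $z\leq x$, then the reverse triangle inequality and the concavity of $u$ give
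\begin{equation*}
\varphi(x)-\varphi(z)\geq\Lambda\big[u(R+\ell(z,x))-u(R)\big].
\end{equation*}
So $\Lambda R^{p-1}1_{A_R}$ is a weak subslope of $\varphi$. Consequently
\begin{equation}\label{eq: slope lower}
|d\varphi|(x)\geq\Lambda\,\ell(x,y)^{p-1}\qquad\pi'\text{-a.e.}
\end{equation}
By Lemma \ref{lem: finite}, $\pi'$ is chronological. Hence so is the pair $(\mu_0,\mu_1)$.

Let $\Pi$ be given by Lemma \ref{lem: good}, and abbreviate $\ell=\ell(\gamma_0,\gamma_1)$. Testing the infimum defining $\varphi(\gamma_t)$ with $y=\gamma_1$, we get
\begin{equation}\label{eq: phi increment}
\varphi(\gamma_t)-\varphi(\gamma_0)\leq\Lambda u(\ell)\big(1-(1-t)^p\big)\qquad\Pi\text{-a.e.}
\end{equation}
Divided by $t$, the right hand side is bounded and tends to $\Lambda\ell^p$. By \eqref{eq: subslope} and \eqref{eq: average}, applied to truncations of $|d\varphi|$, equality holds in \eqref{eq: slope lower} for the law of $(\gamma_0,\gamma_1)$. All optimal couplings satisfy \eqref{eq: slope lower}, and they share the first marginal and the value of $\int u(\ell)$. Hence equality holds for all of them. Writing $\sigma:=|d\varphi|\geq\Lambda D^{p-1}$, we have shown that on every optimal coupling
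\begin{equation}\label{eq: Brenier}
\sigma(x)=\Lambda\ell^{p-1},\qquad\text{equivalently}\qquad\sigma(x)^{q-1}=\Lambda^{q-1}\ell.
\end{equation}
In particular $\mathcal K(\mu_0,\mu_1)=K\int\ell^2\,d\pi$.

\emph{Step 3: the derivative of the entropy.} Let $e(t):=\Ent(\mu_t)$. By Jensen's inequality and \eqref{eq: beta},
\begin{equation*}
e(t)-e(0)\geq\int\big[\log\beta\big((f-\varphi)(\gamma_t)\big)-\log\beta\big((f-\varphi)(\gamma_0)\big)\big]\,d\Pi.
\end{equation*}
With $G:=\min\{|df|,j\}$, we have $f(\gamma_t)-f(\gamma_0)\geq\ell\int_0^tG(\gamma_{t'})\,dt'$. Insert this and \eqref{eq: phi increment}, using that $\log\beta$ is increasing, and divide by $t$. The resulting integrand is uniformly bounded, and by \eqref{eq: average} it converges in measure to
\begin{equation*}
(\log\beta)'\big((f-\varphi)(\gamma_0)\big)\,\ell\,\big(G(\gamma_0)-\sigma(\gamma_0)\big).
\end{equation*}
Let $j\to\infty$ and use \eqref{eq: beta} and \eqref{eq: Brenier} to obtain
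\begin{equation}\label{eq: horizontal}
\Lambda^{q-1}\liminf_{t\downarrow0}\frac{e(t)-e(0)}t\geq\int\beta'(f-\varphi)\,\sigma^{q-1}\big(|df|-\sigma\big)\,d\m.
\end{equation}

\emph{Step 4: the derivative of the energy.} Note that $0<|df|<\infty$ a.e. For small $\eta>0$, Lemma \ref{lem: calculus}(i) applies to $f_\eta:=f-\eta\beta(f-\varphi)$. Since $k\in\Box_qf$,
\begin{equation*}
\int k\,d\mu_0\leq\frac{\Ch(f_\eta)-\Ch(f)}\eta\leq\int\frac{\big(|df|+\eta\beta'(f-\varphi)(\sigma-|df|)\big)^q-|df|^q}{|q|\,\eta}\,d\m.
\end{equation*}
By convexity, the integrand is at most $\beta'(f-\varphi)\sigma^q/|q|$, which is bounded, and it decreases as $\eta\downarrow0$. Therefore
\begin{equation}\label{eq: vertical}
\int k\,d\mu_0\leq\int\beta'(f-\varphi)\,|df|^{q-1}\big(|df|-\sigma\big)\,d\m.
\end{equation}

\emph{Step 5: conclusion.} Subtract \eqref{eq: vertical} from \eqref{eq: horizontal} and use \eqref{eq: Bregman}:
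\begin{equation*}
\Lambda^{q-1}\liminf_{t\downarrow0}\frac{e(t)-e(0)}t\geq\int k\,d\mu_0+\frac{c_q}\eps\int\Big(1-\frac{\rho_0}n\Big)\big(\sigma^{q/2}-|df|^{q/2}\big)^2\,d\mu_0.
\end{equation*}
Time reversal exchanges the two marginals and their weights $\eps$ and $1/n$, and replaces $(f,k)$ by $(-f,-k)$. The same argument for the same $\Pi$, with the nonnegative last term discarded, thus gives
\begin{equation*}
\Lambda^{q-1}\liminf_{t\downarrow0}\frac{e(1-t)-e(1)}t\geq-\int k\,d\mu_1.
\end{equation*}
By \eqref{eq: convexity}, the two lower limits add up to at most $-K\int\ell^2\,d\pi$. Since $\sigma^{q/2}=\Lambda^{q/2}\ell^{p/2}$ by \eqref{eq: Brenier}, this is \eqref{eq: two point}.
\end{proof}

We now let $n\to\infty$. For $f\in\mathcal C$, define
\begin{equation}\label{eq: W}
W(x,\Lambda):=\sup_{y\gg x}\big[\Lambda u(\ell(x,y))+f(x)-f(y)\big]\leq\Lambda u(D).
\end{equation}
This function is finite, and $W(\cdot,\Lambda)-f$ is lower semicontinuous. In $\Lambda$ it is convex, with right derivative in $[0,u(D)]$. We may therefore define
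\begin{equation}\label{eq: L xi}
L(x,\Lambda):=u^{-1}\big(\partial^+_\Lambda W(x,\Lambda)\big)\in[0,D],\qquad\xi:=\Lambda^{q/2}L^{p/2},\qquad\xi_0:=|df|^{q/2}.
\end{equation}

\begin{Lemma}[Passage to Gibbs measures]\label{lem: Gibbs}
Let $f=J_\tau f_0$, where $f_0\in\mathcal C$ has modulus $\omega_0$, and let $\eps>0$. For a.e.\ $\Lambda>0$, the probability measure $\nu:=Z^{-1}e^{W(\cdot,\Lambda)/\eps}\m$ satisfies
\begin{equation}\label{eq: Gibbs}
\int\Big[\frac{c_q}\eps(\xi-\xi_0)^2+K\Lambda^{q-1}L^2\Big]\,d\nu\leq\frac1\tau\int\big[\Lambda u(L)-W-\omega_0(L)\big]\,d\nu.
\end{equation}
\end{Lemma}
\begin{proof}
By Fubini's theorem, we may fix $\Lambda$ at which $W(x,\cdot)$ is differentiable for a.e.\ $x$. Write $W=W(\cdot,\Lambda)$. Let $\pi_n$ maximise $F_n$, and let $\nu_n$ be its first marginal. For $x\ll y$, set
\begin{equation*}
\Delta(x,y):=W(x)-\big[\Lambda u(\ell(x,y))+f(x)-f(y)\big]\geq0.
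\end{equation*}
Since $\pi_n$ is chronological, \eqref{eq: FD} gives
\begin{equation}\label{eq: upper}
F_n(\pi_n)\leq\int W\,d\nu_n-\eps\,\Ent(\nu_n)-\int\Delta\,d\pi_n=\eps\log Z-\eps\,\Ent(\nu_n|\nu)-\int\Delta\,d\pi_n,
\end{equation}
where $\Ent(\cdot|\nu)$ is the entropy relative to $\nu$.

We claim that $\liminf F_n(\pi_n)\geq\eps\log Z$. Fix $\eta>0$ and a compact set $C$ of positive measure on which $W$ and $f$ are continuous. For $x\in C$, choose $y\gg x$ with $\Delta(x,y)<\eta$. By (S2) and the monotonicity of $f$, there are a neighbourhood $O$ of $x$ in $C$ and a nonempty open set $O'\subseteq I^-(y)$ such that $\ell>0$ and $\Delta<2\eta$ on $O\times O'$. Finitely many sets $O$ cover $C$. A finite sum of product measures thus gives a chronological plan $\hat\pi$ with bounded marginal densities, with first marginal $\nu|_C/\nu(C)$, and with $\Delta<2\eta$ a.e. By \eqref{eq: FD},
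\begin{equation*}
\lim_{n\to\infty}F_n(\hat\pi)\geq\eps\log(Z\nu(C))-2\eta.
\end{equation*}
The claim follows from Lusin's theorem.

By \eqref{eq: upper}, $\int\Delta\,d\pi_n\to0$ and $\Ent(\nu_n|\nu)\to0$. So $\nu_n\to\nu$ in total variation, and the density of $\nu_n$ divided by $n$ tends to zero in $\nu_n$-probability. For every $\Lambda'>0$,
\begin{equation*}
W(x,\Lambda')\geq W(x,\Lambda)+(\Lambda'-\Lambda)\,u(\ell(x,y))-\Delta(x,y).
\end{equation*}
Taking $\Lambda'$ close to $\Lambda$ on either side, differentiability shows that $\ell(x,y)-L(x,\Lambda)\to0$ in $\pi_n$-probability. Moreover, $\int W\,d\nu_n=\eps\,\Ent(\nu_n)-\eps\,\Ent(\nu_n|\nu)+\eps\log Z$, so lower semicontinuity of the entropy gives $\liminf\int W\,d\nu_n\geq\int W\,d\nu$.

Apply Proposition \ref{prop: two point} with $k=(f-f_0)/\tau$. The left hand side of \eqref{eq: two point} is at most
\begin{equation*}
\frac1\tau\int\big[f(y)-f(x)-\omega_0(\ell)\big]\,d\pi_n=\frac1\tau\int\big[\Lambda u(\ell)-W(x)+\Delta-\omega_0(\ell)\big]\,d\pi_n.
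\end{equation*}
Let $n\to\infty$, truncating the nonnegative last integrand in \eqref{eq: two point} from above and removing the truncation afterwards. This gives \eqref{eq: Gibbs}.
\end{proof}

\subsection{Comparison of moduli}\label{sub: comparison}

We call $\omega\in C^3([0,\infty))$ a \emph{barrier} if $\omega(0)=0$, $\omega'>0$ and $\omega''\geq0$. To a barrier we associate the positive nonincreasing function $b$ and the nonnegative function $\mathcal R$ given by
\begin{equation*}
b:=(\omega')^{q-1},\qquad\mathcal R(r):=\frac{r\,b'(r)^2}{b(r)+r\,|b'(r)|}.
\end{equation*}
The term $\mathcal R$ is the gain coming from the convexity of $\omega$.

\begin{Theorem}[Comparison principle for the resolvent]\label{thm: comparison}
Let $f_0\in\mathcal C$ have modulus $\omega_0$, and let $\omega$ be a barrier such that
\begin{equation}\label{eq: subsolution}
\frac{\omega(r)-\omega_0(r)}\tau\leq K\,r\,b(r)+\mathcal R(r)\qquad\text{for all }r\in[0,D].
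\end{equation}
Then $f:=J_\tau f_0$ has modulus $\omega$.
\end{Theorem}
\begin{proof}
Suppose that $S:=\sup_{x\ll y}[\omega(\ell(x,y))+f(x)-f(y)]$ is positive. It is finite because $f$ is causal.

\emph{Step 1: a Legendre transform.} The map $r\mapsto\omega'(r)r^{1-p}$ is an increasing $C^2$-diffeomorphism of $(0,\infty)$. Let $\bar L(\Lambda)$ be its inverse, and set
\begin{equation*}
\chi(\Lambda):=\max_{r>0}\big[\Lambda u(r)-\omega(r)\big]\geq0.
\end{equation*}
The maximum is attained at $r=\bar L(\Lambda)$. Hence $\chi'=u(\bar L)$, $\chi''>0$, $\chi'\to\infty$ as $\Lambda\to\infty$, and
\begin{equation}\label{eq: Legendre}
\Lambda u(r)-\chi(\Lambda)\leq\omega(r),\quad\text{with equality for }r=\bar L(\Lambda).
\end{equation}
Put $\bar\xi(\Lambda):=\Lambda^{q/2}\bar L^{p/2}=\omega'(\bar L)^{q/2}$, which is nonincreasing. We will need the identities
\begin{equation}\label{eq: identities}
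\Lambda^{q-1}\bar L=b(\bar L),\qquad c_q\,\frac{\bar\xi'(\Lambda)^2}{\chi''(\Lambda)}=\mathcal R(\bar L).
\end{equation}
The first is the definition of $\bar L$. For the second, use $r=\bar L$ as the variable. Then
\begin{equation*}
c_q\Big(\frac{d\bar\xi}{dr}\Big)^2=|b'|\,\omega'',\qquad\frac{d\chi'}{dr}=r^{p-1},\qquad\frac{d\Lambda}{dr}=r^{1-p}\Big(\omega''+(1-p)\frac{\omega'}r\Big).
\end{equation*}
The quotient in \eqref{eq: identities} is therefore $|b'|\,\omega''/(\omega''+(1-p)\omega'/r)$. This equals $\mathcal R(r)$ because $\omega''=(1-p)\,\omega'|b'|/b$.

\emph{Step 2: randomising $\Lambda$.} With $W$ as in \eqref{eq: W}, let $\Psi(x,\Lambda):=W(x,\Lambda)-\chi(\Lambda)$. By \eqref{eq: Legendre}, $\sup\Psi=S$. Since $\Psi\leq\Lambda u(D)-\chi(\Lambda)$, there is a compact interval $I\subset(0,\infty)$ such that $\Psi\leq S/2$ whenever $\Lambda$ is not in the interior of $I$. Moreover, $S$ is the essential supremum of $\Psi$ on $X\times I$. Indeed, in a nearly maximising triple $(x,y,\Lambda)$ we may replace $x$ by any nearby point of $I^+(x)$, and $\Lambda$ by any nearby value.

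Let $\E$ denote the expectation under the probability measure on $X\times I$ proportional to $e^{\Psi/\eps}\,d\m\,d\Lambda$. All limits below are as $\eps\downarrow0$. By Laplace's principle, $\E\Psi\to S$, and the normalising constant is eventually larger than $e^{3S/4\eps}$. In the notation \eqref{eq: L xi}, set
\begin{equation*}
\zeta:=\partial_\Lambda^+\Psi=u(L)-u(\bar L).
\end{equation*}
This function is bounded, and $\partial_\Lambda\zeta\geq-\chi''$ in the sense of measures, by the convexity of $W(x,\cdot)$. We integrate by parts in $\Lambda$ for fixed $x$, using $\zeta e^{\Psi/\eps}=\eps\,\partial_\Lambda e^{\Psi/\eps}$. For $w,w_1\in C^1(I)$ with $w_1\geq0$, this gives
\begin{align}
\E\big[w\,\zeta\,(\bar\xi-\xi_0)\big]&=\eps\,\E\big[w|\bar\xi'|-w'(\bar\xi-\xi_0)\big]+o(\eps),\label{eq: ibp1}\\
\E\big[w_1\zeta^2\big]&\leq\eps\,\E\big[w_1\chi''-w_1'\zeta\big]+o(\eps).\label{eq: ibp2}
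\end{align}
The boundary terms are exponentially small, since $\Psi\leq S/2$ at the endpoints of $I$ and $\xi_0\in L^2(\m)$. The first identity uses that $\xi_0=|df|^{q/2}$ does not depend on $\Lambda$. Taking $w_1=1$, we find $\E\zeta^2\to0$. Hence $L-\bar L\to0$ and $\xi-\bar\xi\to0$ in probability, and these quantities are uniformly bounded.

\emph{Step 3: an upper bound.} The conditional law of $x$ given $\Lambda$ is the measure $\nu$ of Lemma \ref{lem: Gibbs}. By \eqref{eq: Legendre}, $\Lambda u(L)-W\leq\omega(L)-\Psi$. Averaging \eqref{eq: Gibbs} over $\Lambda$ and using \eqref{eq: subsolution} at $r=L\in[0,D]$, we get
\begin{equation}\label{eq: final upper}
\begin{aligned}
\frac{c_q}\eps\,\E(\xi-\xi_0)^2&\leq\E\big[\mathcal R(L)+KL\,b(L)-K\Lambda^{q-1}L^2\big]-\frac{\E\Psi}\tau\\
&=\E\,\mathcal R(\bar L)-\frac S\tau+o(1).
\end{aligned}
\end{equation}
The last step uses $L-\bar L\to0$ and \eqref{eq: identities}. In particular $\E|\xi-\xi_0|\to0$, so also $\E|\bar\xi-\xi_0|\to0$.

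\emph{Step 4: a lower bound.} The numbers $\zeta$ and $\xi-\bar\xi$ have the same sign. So if $\zeta(\bar\xi-\xi_0)>0$, then $\bar\xi$ lies between $\xi_0$ and $\xi$. In all cases, therefore, $\zeta(\bar\xi-\xi_0)\leq|\zeta|\,|\xi-\xi_0|$, and for $w\geq0$,
\begin{equation*}
(\xi-\xi_0)^2\geq2w\,\zeta\,(\bar\xi-\xi_0)-w^2\zeta^2.
\end{equation*}
Choose $w:=-\bar\xi'/\chi''\in C^1(I)$ and apply \eqref{eq: ibp1} and \eqref{eq: ibp2} with $w_1=w^2$. The terms containing $w'$ are $o(\eps)$ by Steps 2 and 3. With \eqref{eq: identities}, we obtain
\begin{equation*}
\frac{c_q}\eps\,\E(\xi-\xi_0)^2\geq c_q\,\E\big[2w|\bar\xi'|-w^2\chi''\big]-o(1)=\E\,\mathcal R(\bar L)-o(1).
\end{equation*}
Together with \eqref{eq: final upper} this gives $S\leq0$, a contradiction.
\end{proof}

\subsection{Steepness along the heat flow}

For $A\in\R$, consider the equation $\dot\sigma=A\sigma^{q-1}$, whose solutions satisfy $\sigma_t^{2-q}=\sigma_0^{2-q}+(2-q)At$, and its implicit Euler scheme
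\begin{equation}\label{eq: Euler}
\sigma^{(j+1)}-\sigma^{(j)}=\tau A\,(\sigma^{(j+1)})^{q-1},\qquad\sigma^{(0)}=\sigma_0.
\end{equation}
If $\sigma_0>0$, then for small $\tau$ the scheme has a positive solution which converges to $\sigma_t$ on compact time intervals where $\sigma_t>0$. If $A>0$, each step has a unique positive solution, which depends on $\sigma^{(j)}\geq0$ in a $1$-Lipschitz way. So in this case convergence also holds for $\sigma_0=0$.

\begin{proof}[Proof of Theorem \ref{thm: gradient}]
Take $A=K$, $\omega_0(r)=\sigma^{(j)}r$ and $\omega(r)=\sigma^{(j+1)}r$. Then $\mathcal R=0$, and \eqref{eq: subsolution} is exactly \eqref{eq: Euler}. By induction, $(J_\tau)^jf$ is $\sigma^{(j)}$-steep. Now pass to the limit in \eqref{eq: exponential}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: regularisation}]
Let $\alpha:=(1+2K^-D^2)/D$ and $\Omega(r):=\int_0^re^{(1-p)\alpha z}\,dz$. For $r\in[0,D]$, we have $r\leq\Omega(r)\leq re^{\alpha D}$. For $\sigma>0$, the barrier $\omega=\sigma\Omega$ has
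\begin{equation*}
b(r)=\sigma^{q-1}e^{-\alpha r},\qquad\mathcal R(r)=r\,b(r)\,\frac{\alpha^2}{1+\alpha r}.
\end{equation*}
Since $\alpha D\geq1$, we have $\alpha^2/(1+\alpha D)\geq\alpha/2D=K^-+1/2D^2$. Hence, on $[0,D]$,
\begin{equation*}
K\,r\,b(r)+\mathcal R(r)\geq\frac{e^{-\alpha D}}{2D^2}\,\sigma^{q-1}r\geq\kappa\,\sigma^{q-1}\,\Omega(r).
\end{equation*}
Let $\sigma^{(j)}$ solve \eqref{eq: Euler} with $A=\kappa$ and $\sigma_0=0$. Then \eqref{eq: subsolution} holds for $\omega_0=\sigma^{(j)}\Omega$ and $\omega=\sigma^{(j+1)}\Omega$. Every causal function has modulus $0$, so by induction $(J_\tau)^jf$ has modulus $\sigma^{(j)}\Omega$ and is $\sigma^{(j)}$-steep. The case $j=1$ is the claim for the resolvent, and \eqref{eq: exponential} gives the claim for the flow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: applications}]
(i) The functions $J_\tau f$ are steep by Theorem \ref{thm: regularisation}. The element $(J_\tau f-f)/\tau$ of $\Box_qJ_\tau f$ is locally bounded, because causal functions are. As $\tau\downarrow0$, $J_\tau f\to f$ in $L^2$ by Lemma \ref{lem: calculus}(iii). Since $\Ch(J_\tau f)\leq\Ch(f)$, lower semicontinuity gives convergence of the energies.

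(ii) Theorem \ref{thm: comparison} with $\tau=1/K$, $\omega_0=0$ and $\omega(r)=r$ shows that $T$ is $1$-steep. It minimises $\Ch(f)+K\|f\|_2^2/2$. Comparing with $T+c$ gives $\int T\,d\m=0$. Comparing with $cT$ gives $K\int T^2\,d\m=\int|dT|^q\,d\m\leq1$. For sharpness, consider an interval $(-R,R)$ with its natural order and the measure proportional to $e^{-Kx^2/2}dx$, which satisfies $\TCD_p(K,\infty)$. Every $1$-steep function on it has at least the variance of $x$, and this tends to $1/K$ as $R\to\infty$.
\end{proof}

\begin{Remark}[On the order of the regularisation]\label{rem: optimality}
The interval $(0,D)$ with normalised Lebesgue measure satisfies $\TCD_p(0,\infty)$. By the homogeneity of $\Ch$, its heat flow satisfies $\h_t0(x)=(tD^{-q})^{1/(2-q)}\,T_1(x/D)$, where $T_1$ is $\h_10$ on the unit interval. The best steepness constant of $\h_t0$ is thus a finite multiple of $(t/D^2)^{1/(2-q)}$. So the powers of $t$ and $D$ in Theorem \ref{thm: regularisation} are the correct ones.
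\end{Remark}

\section{Smooth spacetimes}\label{sec: smooth}

In this section, $X$ is a nonempty, precompact, open, causally convex subset of a smooth globally hyperbolic spacetime $(M,g)$, and $\m$ is the normalised restriction of $e^{-V}\mathrm{vol}_g$. Then $X$ is a bounded spacetime. We write $\Ric_V:=\Ric+\Hess\,V$.

\subsection{Gradient estimates from Ricci lower bounds}

We use the following case of the results of McCann \cite{McCann}, in the form given in \cite[Rem.\ 2.32, Thms.\ 2.40, 3.6 and 3.9]{OSC}. Suppose that $\Ric_V\geq Kg$ in timelike directions, and that $\mu_0,\mu_1$ have finite entropy and compact supports whose product lies in $\{\ell>0\}$. Then their optimal coupling $\pi$ is unique, and the associated midpoint $\mu$ satisfies
\begin{equation}\label{eq: McCann}
\Ent(\mu)\leq\tfrac12\Ent(\mu_0)+\tfrac12\Ent(\mu_1)-\tfrac K8\int\ell^2\,d\pi.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm: smooth}, (i) $\Rightarrow$ (ii)]
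By Theorem \ref{thm: gradient}, it suffices to verify $\TCD_p(K,\infty)$ on $X$. We use the decomposition argument of \cite[Sec.\ 7]{McCann}. Let $\pi$ be optimal for a chronological pair with bounded densities $\rho_0,\rho_1$. Split $\pi$ into countably many mutually singular pieces $\pi^j$, each supported in a compact rectangle in $\{\ell>0\}$. Each piece is optimal for its marginals $\mu_i^j$. So \eqref{eq: McCann} holds for $\pi^j$ and its midpoint $\mu^j$, which lives in $X$ by causal convexity. The terms arising from the normalisation of $\pi^j$ cancel.

Suppose two pairs $(x,y)$ and $(x',y')$ in $\mathrm{supp}\,\pi\cap\{\ell>0\}$ share a midpoint. Then $x\ll y'$ and $x'\ll y$, and optimality gives $u(\ell(x,y'))+u(\ell(x',y))\leq u(\ell(x,y))+u(\ell(x',y'))$. This forces the two pairs to coincide \cite[Prop.\ 2.36]{OSC}. Hence the $\mu^j$ are mutually singular, and $\Ent(\sum_j\mu^j)=\sum_j\Ent(\mu^j)$. On the other hand, $\Ent(\mu_i^j)\leq\int\log\rho_i\,d\mu_i^j$. Summing \eqref{eq: McCann} over $j$ gives \eqref{eq: TCD}.
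\end{proof}

\subsection{Ricci lower bounds from gradient estimates}

For the converse, we must compute the initial velocity of the heat flow without knowing that the flow is smooth. We write $|df|_g$ for the Lorentzian norm of a classical differential.

\begin{Lemma}[Pointwise consistency]\label{lem: consistency}
Let $f\in\mathcal C$ be $C^2$ with future timelike gradient near $z\in X$. Then, for any causal representatives of $\h_tf$,
\begin{equation*}
\lim_{t\downarrow0}\frac{\h_tf(z)-f(z)}t=\Box_qf(z)=-\mathrm{div}_\m\big(|df|_g^{q-2}\nabla f\big)(z).
\end{equation*}
\end{Lemma}
\begin{proof}
By time reversal, it suffices to bound the upper limit. Fix $A>\Box_qf(z)$. Choose a small coordinate ball $B$ centred at $z$ and $\delta>0$ such that $w:=f+\delta|\cdot-z|^2$ has future timelike gradient and satisfies $\Box_qw\leq A$ on $\bar B$. Put $F_t:=\h_tf$ and $v_t:=(F_t-w-At)_+1_B$.

The functions $F_t$ are monotone and converge to $f$ in $L^2$, and $f$ is continuous near $\bar B$. So they converge uniformly on $\bar B$. For small $t$, the function $v_t$ is therefore supported in a fixed compact subset of $B$. Then $F_t-v_t$ equals $\min\{F_t,w+At\}$ in $B$ and $F_t$ outside that subset, so it is causal.

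Two monotone functions of one variable have the same derivative a.e.\ on the set where they agree. Also, $(w\circ\gamma)'\geq|dw|_g(\gamma)|\dot\gamma|$ at a.e.\ time at which a causal curve $\gamma$ is in $B$. Hence $F_t-v_t$ has the weak subslope which equals $|dw|_g$ on $\{v_t>0\}$ and $|dF_t|$ elsewhere.

Let $Y:=|dw|_g^{q-2}\nabla w$, a future timelike $C^1$ vector field on $B$. Its flow lines provide test plans. So the derivative of $F_t$ along them, which exists a.e.\ by monotonicity, satisfies $YF_t\geq|dw|_g^{q-1}|dF_t|$. For a.e.\ small $t$, the relation $\partial_tF_t\in\Box_qF_t$ and the convexity of $\sigma\mapsto\sigma^q$ now give
\begin{align*}
\int v_t\,\partial_tF_t\,d\m&\leq\Ch(F_t-v_t)-\Ch(F_t)\leq\int_{\{v_t>0\}}|dw|_g^{q-1}\big(|dF_t|-|dw|_g\big)\,d\m\\
&\leq\int Yv_t\,d\m\leq-\int v_t\,\mathrm{div}_\m Y\,d\m\leq A\int v_t\,d\m.
\end{align*}
The penultimate inequality is Fatou's lemma for the difference quotients of $v_t$ along the flow of $Y$. These are bounded below, since $v_t+w$ is nondecreasing along the flow lines. It follows that $\int v_t^2\,d\m$ is nonincreasing. As $v_0=0$, we obtain $F_t\leq w+At$ a.e.\ in $B$ for small $t$. Approaching $z$ from its future gives $F_t(z)\leq f(z)+At$.
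\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: smooth}, (ii) $\Rightarrow$ (i)]
Let $v\in T_zM$ be a future unit timelike vector, and let $\gamma_r:=\exp_z(rv)$. Let $f$ be the signed time separation from the hypersurface $\exp_z(v^\perp)$, defined near $z$. Then $f$ is smooth, $|df|_g=1$, $\nabla f(\gamma_r)=\dot\gamma_r$ and $\Hess f(z)=0$. Choose a causally convex open neighbourhood $X$ of $z$ which is compactly contained in the domain of $f$. Then $f$ is $1$-steep on $X$, and $f(\gamma_r)-f(z)=\ell(z,\gamma_r)=r$ for small $r>0$. By the Raychaudhuri equation,
\begin{equation}\label{eq: Raychaudhuri}
\frac d{dr}\Big|_{r=0}\Box_qf(\gamma_r)=-\frac d{dr}\Big|_{r=0}\mathrm{div}_\m\nabla f(\gamma_r)=\Ric_V(v,v).
\end{equation}
By (ii), $\h_tf(\gamma_r)-\h_tf(z)\geq(1+Kt+o(t))\,r$ as $t\downarrow0$. Lemma \ref{lem: consistency}, applied at $z$ and at $\gamma_r$, gives $\Box_qf(\gamma_r)-\Box_qf(z)\geq Kr$. Dividing by $r$ and using \eqref{eq: Raychaudhuri}, we conclude that $\Ric_V(v,v)\geq K$.
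\end{proof}

\section{Outlook}

Several questions remain. First, the one-dimensional model suggests that $\mathcal R$ can be replaced by the larger term $4|b'|$ in Theorem \ref{thm: comparison}. This would give the exact analogue of the modulus estimate of \cite{AC} and the best constant in Theorem \ref{thm: regularisation}. Our argument does not see the additional convexity of the entropy which comes from stretching along the geodesics.

Second, we have treated the power costs $u=u_p$ with $p\in(0,1)$, which are bounded below and homogeneous. It would be natural to extend the results to the Orlicz-type costs of \cite{OSC} and the $u$-d'Alembertians proposed there, including $p\leq0$. Finally, on spacetimes of infinite volume or infinite timelike diameter, one may ask for conditions under which the flows on an exhaustion by bounded subsets converge. Theorem \ref{thm: gradient} would pass to any such limit.

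\end{document}
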